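# Binary permutation groups with self-normalizing point stabilizers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper is about finite binary permutation groups that are transitive but need not be primitive. Let $G$ be a permutation group on a finite set $\Omega$. Tuples $I,I'\in\Omega^n$ are *$2$-subtuple complete* if, for all $i,j$, some element of $G$ maps $(I_i,I_j)$ to $(I'_i,I'_j)$. The group $G$ is *binary* if $2$-subtuple complete tuples always lie in the same orbit.

The following classification was conjectured by Cherlin [1]. Its proof was completed by Gill, Liebeck and Spiga [10, Corollary 1.4], building on [2, 3, 9, 11, 12].

**Theorem 1.1.** *A finite primitive binary group is one of the following: a symmetric group in its natural action; a regular group of prime order; or an affine group $V\rtimes \mathrm O(V)$ on $V$, where $V$ carries a non-degenerate anisotropic quadratic form.*

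In a non-regular primitive group the point stabilizers are self-normalizing. Our aim is to classify binary groups under this much weaker assumption. Call a transitive group *rigid* if $N_G(G_\alpha)=G_\alpha$, or equivalently if $G_\alpha$ fixes no point other than $\alpha$. Call a permutation group *basic* if it is of one of the following three types:

1. *dihedral*: $A\rtimes\langle -1\rangle$ acting on a non-trivial abelian group $A$ of odd order;
2. *planar of order $q$*: $\mathbb F_q^2\rtimes \mathrm O_2^-(q)$ acting on $\mathbb F_q^2$;
3. *symmetric*: $\mathrm{Sym}(m)$ in its natural action, with $m\ge5$.

Thus $\mathrm{Sym}(3)$ is dihedral and $\mathrm{Sym}(4)$ is planar of order $2$.

**Theorem 1.2.** *Let $G$ be a finite rigid permutation group of degree greater than $1$. Then $G$ is binary if and only if it has a subgroup $W\ne1$ with the following properties.*

*(a) The non-trivial orbits of $W$ are isomorphic as $W$-sets, and $W$ acts faithfully on each of them as a basic group.*

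*(b) If $W$ moves $\alpha$, then $G_\alpha$ normalizes $W$, and every permutation of $\alpha^W$ induced by $G_\alpha$ is induced by $W$.*

*(c) Distinct conjugates of $W$ commute, and $G$ induces a binary group on the set of orbits of $N=\langle W^G\rangle$.*

*In this case $N$ is the direct product of the conjugates of $W$, and is the kernel of the action of $G$ on the $N$-orbits.*

**Corollary 1.3.** *Let $G$ be a finite rigid binary group on $\Omega$, with $|\Omega|>1$.*

1. *If $G$ is almost simple, then $G=\mathrm{Sym}(\Omega)$. In particular, if the socle is of Lie type, then $|\Omega|\in\{5,6,8\}$.*
2. *If $G$ is quasiprimitive, then $G$ is primitive.*
3. *Every minimal normal subgroup of $G$ is elementary abelian or a direct power of an alternating group.*
4. *If every overgroup of $G_\alpha$ is self-normalizing, for instance if $G_\alpha$ contains a Sylow normalizer, then all composition factors of $G$ are cyclic or alternating.*

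Part (1) is the main theorem of [10] with "maximal subgroup" replaced by "self-normalizing subgroup". The Classification of Finite Simple Groups enters our proof only through Theorem 1.1, and no further computation is used.

The hypothesis cannot be relaxed even to $|N_G(G_\alpha):G_\alpha|\le2$, as the binary action of $\mathrm{Sym}(m)$ on ordered pairs of distinct points shows. Nor can the quotient in (c) be restricted. If $Q$ is any transitive binary group, then $\mathrm{Sym}(3)\wr Q$ in its imprimitive action is rigid and binary, with $G/N=Q$. We do not classify the transitive binary groups that are not rigid, and that problem remains open.

The rest of this section contains background. In §2 we lift reflections from blocks to $G$. Sections 3–6 construct the subgroup $W$ by induction, and §7 deduces the results above.

### 1.1. Basics: notation and reflections

Groups act on the right. For $\Delta\subseteq\Omega$ we write $G_\Delta$ and $G_{(\Delta)}$ for the setwise and pointwise stabilizers. For $A\le G$ we write $A^\Delta$ for the group induced on $\Delta$ by $A_\Delta$.

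Let $X$ be a basic group on $\Delta$. Its *reflections* are the maps $v\mapsto c-v$, the non-identity elements fixing an affine line pointwise, or the transpositions, according to its type. The *axis* of a reflection is its set of fixed points. We use the following elementary facts freely.

* $X$ is rigid and has trivial centre. It is binary by the examples in [10, §1.2]. Both $X$ and $X_\delta$ are generated by reflections.
* Any two distinct points are interchanged by exactly one reflection. The axis of a reflection $r$ is non-empty, and its pointwise stabilizer is $\langle r\rangle$.
* Each conjugacy class of reflections generates a transitive subgroup. There is one class, unless $X$ is planar of odd order. In that case there are two, each containing half of the reflections in $X_\delta$.
* Planar and symmetric groups are primitive. The blocks of size greater than $1$ of a dihedral group are cosets of subgroups, and the groups induced on them are dihedral.
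* If $X$ is planar of order $q$, its reflections correspond bijectively to affine lines, and $X_\delta\cong D_{2(q+1)}$. Distinct reflections commute exactly when their axes are parallel ($q$ even) or perpendicular ($q$ odd).

By Theorem 1.1, a primitive rigid binary group of degree greater than $1$ is basic.

### 1.2. Existing results on imprimitive binary groups

Recent work has treated particular simple groups. Gill and Guillot determined the binary actions of the alternating groups [6], and the transitive ones of $\mathrm{PSL}_2(q)$ and the Suzuki groups [7]. There are partial classifications for simple groups with one class of involutions [7] and for groups of Lie type in characteristic $2$ [8]. Del Valle and Gill dealt with the sporadic quasisimple groups [4], and announce there a result with Liebeck on groups of rank at most $2$. These papers allow stabilizers that are not self-normalizing, whereas Theorem 1.2 allows arbitrary finite groups.

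Two of our tools have earlier forms. Lemma 1.4(i) is, for point stabilizers, the criterion on triples in [6, Lemma 2.4]; the Helly property for cosets behind it was studied by Domokos [5]. The count in Lemma 3.2 extends an argument of Wiscons for Frobenius groups, recorded in [10, §1.8].

### 1.3. Methods: closed subgroups

A subgroup of $G$ is *closed* if it equals $G_{(\Gamma)}$ for some $\Gamma\subseteq\Omega$. We write $\operatorname{cl}(g)$ for the smallest closed subgroup containing $g$.

**Lemma 1.4.** *Let $G$ be binary and let $A,B,C$ be closed subgroups.*

*(i) $A\cap BC=(A\cap B)(A\cap C)$.*

*(ii) If $\alpha$ and $\beta$ lie in the same orbit, there is a unique smallest closed subgroup $R(\alpha,\beta)$ containing an element that maps $\alpha$ to $\beta$.*

*(iii) If $g\in A$, $y\in G$ and $[y,g]\in B$, then $g\in(A\cap A^y)(A\cap B)$.*

*Proof.* A right coset of $G_\alpha$ is the set of elements sending $\alpha$ to a given point. So binarity says that every pairwise intersecting family of right cosets of point stabilizers has a common element. Taking intersections, the same holds for right cosets of closed subgroups.

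(i) If $a\in A\cap BC$, the cosets $A$, $C$ and $Ba$ intersect pairwise. For a common element $c$ we have $a=(ac^{-1})c$, with $ac^{-1}\in A\cap B$.

(ii) Apply the intersection property to the coset $\{g:\alpha^g=\beta\}$ together with all closed subgroups that meet it.

(iii) We have $[y,g]=(g^y)^{-1}g\in B\cap A^yA$. By (i), this element equals $u'u$ with $u'\in B\cap A^y$ and $u\in B\cap A$. Then $gu^{-1}=g^yu'\in A\cap A^y$. ∎

Clearly $R(\alpha,\beta)^g=R(\alpha^g,\beta^g)$. Also, if $\Delta$ is a block of a transitive binary group $G$, then $G^\Delta$ is binary, and it is rigid if $G$ is.

## 2. Preliminary results on blocks

Throughout this section $G$ is transitive and binary. A block $\Delta$ is *basic* if $G^\Delta$ is basic, and we then also call $\Delta$ dihedral, planar or symmetric.

### 2.1. Mirrors

Let $\Delta$ be a basic block, let $r$ be a reflection of $G^\Delta$, and let $\delta\ne\delta^r$. The pointwise stabilizer in $G$ of the axis of $r$ stabilizes $\Delta$ and induces $\langle r\rangle$ on it. So the same is true of
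$$J_r:=R(\delta,\delta^r),$$
and it follows that $J_r$ does not depend on $\delta$. We call $J_r$ a *mirror* of $\Delta$, and write $\mathcal M(\Delta)$ for the set of these. The *pencil* $\mathcal P(\Delta,\alpha)$ at $\alpha\in\Delta$ is the set of mirrors of $\Delta$ that fix $\alpha$.

For a mirror $J$ of $\Delta$ put $J_*=J\cap G_{(\Delta)}$. This closed subgroup has index $2$ in $J$ and contains every proper closed subgroup of $J$. In particular it depends only on $J$.

Two mirrors *commute* if each normalizes the other. For $J_r,J_s\in\mathcal M(\Delta)$ this means that $rs=sr$. Two basic blocks *commute* if every mirror of one commutes with every mirror of the other.

We have $J_{r^s}=J_r^{\,j}$ for $j\in J_s\setminus(J_s)_*$, so this mirror is determined by the subgroups $J_r$ and $J_s$. If $\Delta$ is not dihedral, all of $\mathcal M(\Delta)$ is obtained from any two of its pencils by repeating this operation.

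**Lemma 2.1.** *Let $J$ be a mirror, let $j\in J\setminus J_*$, and let $A$ be a closed subgroup not containing $J$.*

*(i) If $a\in A$, then $\operatorname{cl}(ja)$ and $\operatorname{cl}(aj)$ contain $J$. In particular, $R(\gamma,\gamma^j)=J$ whenever $J$ moves $\gamma$.*

*(ii) $A\cap A^j$ normalizes $J$.*

*(iii) If $g\in A$, and some closed subgroup containing $J$ and $J^g$ normalizes $J$, then $g$ normalizes $J$.*

*Proof.* (i) Let $B=\operatorname{cl}(ja)$ and suppose $J\not\le B$. By Lemma 1.4(i), $ja=j_0a'$ with $j_0\in B\cap J\le J_*$ and $a'\in A$. Then $j_0^{-1}j\in J\cap A\le J_*$, a contradiction. Taking inverses gives the claim for $aj$. For the last assertion take $A=G_\gamma$.

(ii) If $v\in A\cap A^j$, then $j^vj^{-1}=v^{-1}(jvj^{-1})\in A$. If $J^v\neq J$, then (i), applied to the closed subgroup $J^v$, gives $J\le A$. So $J^v=J$.

(iii) The given closed subgroup contains $[j,g]$. Apply Lemma 1.4(iii) and part (ii). ∎

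The *trace* of a closed subgroup $A$ on a basic block $\Delta$ is the set of mirrors of $\Delta$ contained in $A$.

**Lemma 2.2.** *The group $A^\Delta$ is generated by the reflections $r$ with $J_r\le A$. Either $A^\Delta$ is the pointwise stabilizer in $G^\Delta$ of a subset of $\Delta$, or $\Delta$ is planar and the trace is a full parallel class.*

*Proof.* Put $E=A^\Delta$ and $X=G^\Delta$. By the definition of $R$ we have the following.

$(*)$ If $e\in E$ moves $\delta$, and $r$ is the reflection interchanging $\delta$ and $\delta^e$, then $J_r\le A$ and $r\in E$.

Suppose $\Delta$ is dihedral. If $E$ contains a non-trivial translation, then $(*)$ gives $E=X$. Otherwise $|E|\le2$.

Suppose $\Delta$ is planar. If $E$ contains a rotation with unique fixed point $\beta$, then $(*)$ gives every reflection in $X_\beta$, so $E=X_\beta$ or $E=X$. Otherwise $(*)$ shows that $E$ is generated by reflections with parallel axes. If there are two of them, then $E$ contains a non-trivial translation, and $(*)$ gives the whole parallel class.

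Suppose $\Delta$ is symmetric. By $(*)$, $E$ is the product of the symmetric groups on its orbits. Assume that $\{1,2\}$ and $\{3,4\}$ lie in different orbits, and write $J_{ab}$ for the mirror of $(a\,b)$. Let $B$ be the smallest closed subgroup containing $J_{12}$ and $J_{34}$. It lies in $A$ and fixes the other points of $\Delta$, of which there is at least one. So it induces $\langle(1\,2),(3\,4)\rangle$ and normalizes $J_{12}$. A conjugate of $B$ under $G_\Delta$ induces $\langle(1\,3),(2\,4)\rangle$. That conjugate does not contain $J_{12}$, but it has an element conjugating $J_{12}$ to $J_{34}$. This contradicts Lemma 2.1(iii). ∎

**Lemma 2.3.** *Let $\Delta_0$ be a basic block and let $\gamma\in\Delta_0$.*

*(i) A mirror fixing $\gamma$ is either a mirror of $\Delta_0$ or fixes $\Delta_0$ pointwise. In the latter case it normalizes every mirror of $\Delta_0$.*

*(ii) Let $\Delta$ be any basic block. Of the mirrors of $\Delta$ that fix $\gamma$, either all or none are mirrors of $\Delta_0$.*

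*In particular, two basic blocks through a point have equal or disjoint pencils there.*

*Proof.* (i) Such a mirror $J$ stabilizes $\Delta_0$. If it acts non-trivially, then some $j\in J\setminus J_*$ moves a point $\delta\in\Delta_0$, and $J=R(\delta,\delta^j)$.

(ii) Let $\mathcal T$ be the trace of $G_\gamma$ on $\Delta$. Suppose that $J\in\mathcal T$ is a mirror of $\Delta_0$ and that $J'\in\mathcal T$ is not. By (i), any two such mirrors commute. By Lemma 2.2, the non-commuting graph on $\mathcal T$ is connected unless $\mathcal T$ is a parallel class in a plane of even order. So we are in that case.

The pointwise stabilizer of the axis of $J$ in $\Delta_0$ contains $J$ and $J'$ and normalizes $J$. A suitable conjugate of $G_\gamma$ under $G_\Delta$ has a different parallel class as its trace. It does not contain $J$, but it induces a translation of $\Delta$ carrying $J$ to $J'$. This contradicts Lemma 2.1(iii). ∎

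### 2.2. Basic factors

A *basic factor* of $G$ is a subgroup $W\neq1$ such that every non-trivial orbit of $W$ is a basic block whose mirrors have order $2$ and generate $W$. By Lemma 2.1(i), all these orbits have the same mirrors, which we call the mirrors of $W$.

**Lemma 2.4.** *Let $W$ and $W'$ be distinct basic factors.*

*(i) $W$ satisfies (a) and (b) of Theorem 1.2.*

*(ii) $[W,W']=1$. Any mirrors $J$ of $W$ and $J'$ of $W'$ lie in a closed subgroup that has a fixed point and centralizes $J$.*

*Proof.* (i) Property (b) is immediate. The kernel of $W$ on a non-trivial orbit centralizes every mirror of $W$, so it is central in $W$. Hence it is trivial on every orbit.

Now let $\Delta,\Delta'$ be non-trivial orbits with $|\Delta'|\le|\Delta|$, and let $\epsilon\in\Delta'$. By Lemma 2.2, $W_\epsilon^\Delta=G_\epsilon^\Delta$. This is a proper subgroup of $G^\Delta$ of index at most $|\Delta|$. The only such groups in Lemma 2.2 are the point stabilizers, and (a) follows.

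(ii) We may assume that both groups move some point $\alpha$. Put $\Delta=\alpha^W$ and $\Delta'=\alpha^{W'}$. If $W'$ fixed a point of $\Delta$, then $\Delta'$ would be a proper sub-block of $\Delta$. Then $\Delta$ would be dihedral and $|\Delta'|\le2$, which is false. So $G_\beta$ normalizes $W'$ for every $\beta\in\Delta$, and hence $W$ normalizes $W'$. Similarly $W'$ normalizes $W$.

If $W\cap W'\neq1$, then this normal subgroup of $W$ moves $\alpha$ to some $\beta\in\Delta\cap\Delta'$. The mirror $R(\alpha,\beta)$ and its $W$-conjugates lie in $W'$, so $\Delta\subseteq\Delta'$. By symmetry $\Delta=\Delta'$, and so $W=W'$. Therefore $[W,W']\le W\cap W'=1$.

Finally, $J'$ fixes some point $\delta$ moved by $W$: the support of $W$ is $W'$-invariant, and $J'$ has a fixed point in each $W'$-orbit. Then $J'$ fixes $\delta^W$ pointwise. The pointwise stabilizer of the axis of $J$ in $\delta^W$ is the required subgroup. ∎

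It follows that distinct basic factors $W_1,\dots,W_s$ generate their direct product $N$. Since each $(W_i)_\alpha$ is self-normalizing in $W_i$, we have $N_\alpha=\prod_i (W_i)_\alpha$.

**Lemma 2.5.** *Let $\Delta_1,\Delta_2$ be basic blocks through $\alpha$, and let $\Lambda$ be the smallest block containing both. If $G^\Lambda$ has a basic factor, then $\Delta_1$ and $\Delta_2$ commute or lie in a common basic block.*

*Proof.* Suppose first that $\Lambda=\Omega$, and let $W$ be a basic factor moving $\alpha$. If a mirror $J$ of $\Delta_i$ did not normalize $W$, then Lemmas 2.4(ii) and 2.1(iii) would give $W\le J$. This is impossible, as $|\alpha^J|\le2$. So $W\trianglelefteq G$.

By Lemma 2.3(i), each mirror of $\Delta_i$ lies in $W$ or centralizes it. If one lies in $W$, then so do its conjugates, and $\Delta_i\subseteq\alpha^W$. The mirrors of $\Delta_1$ and $\Delta_2$ generate a transitive group and $W$ is not semiregular, so they cannot all centralize $W$. Hence either both blocks lie in $\alpha^W$, or, after relabelling, the mirrors of $\Delta_1$ are mirrors of $W$ and those of $\Delta_2$ centralize $W$.

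In general, apply this to $G^\Lambda$. Only the second alternative needs comment. Let $J_i$ be a mirror of $\Delta_i$ in $G$. Its image in $G^\Lambda$ lies in the corresponding mirror of $G^\Lambda$. So $J_1$ induces a group $\langle w\rangle$ of order $2$ on $\Lambda$, and $J_1=R(\epsilon,\epsilon^w)$ for every $\epsilon\in\Lambda$ moved by $w$. As $J_2$ centralizes $w$, it normalizes $J_1$. Since $J_2\not\le J_1$, Lemma 2.1(ii) shows that $J_1$ normalizes $J_2$. ∎

**Lemma 2.6.** *Let $\Lambda$ be an orbit of a subgroup $L\le G$ such that $L^\Lambda$ is rigid and binary. Assume that every rigid binary group of degree between $2$ and $|\Lambda|$ has a basic factor. Let $A$ be a closed subgroup of $G$ with $A_\delta\le L$ for all $\delta\in\Lambda$. Let $g\in A\cap L$ and $\alpha\in\Lambda$. Then one of the following holds.*

1. *There is a basic block $\Delta\ni\alpha$ of $L^\Lambda$ with $R(\delta,\delta')\le A$ for all $\delta,\delta'\in\Delta$.*
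2. *$g\in G_\alpha R(\alpha,\beta_1)\cdots R(\alpha,\beta_k)$ for some $k\ge0$, where each $\beta_i$ lies with $\alpha$ in a basic block of $L^\Lambda$, and $R(\alpha,\beta_i)\le A$.*

The condition on $A$ holds if $A\le L$, and also if $\Lambda$ is a block of $G$ and $L=G_\Lambda$.

*Proof.* Put $\bar L=L^\Lambda$, and let $E$ be the image of $A\cap L$ in $\bar L$. Let $B,C\le\bar L$ be pointwise stabilizers of non-empty subsets of $\Lambda$. Applying Lemma 1.4 in $G$ gives
$$E\cap BC=(E\cap B)(E\cap C),\tag{2.1}$$
$$e\in E,\quad y\in\bar L,\quad [y,e]\in B\quad\Longrightarrow\quad e\in(E\cap E^y)(E\cap B).\tag{2.2}$$
Here the condition on $A$ ensures that the factors found in $G$ lie in $L$.

We use induction on $|\Lambda|$, and may assume that $g$ moves $\alpha$. Let $W_1,\dots,W_s$ be the basic factors of $\bar L$ that move $\alpha$.

Suppose that $g$ does not normalize some $W_i$, and let $r$ generate a mirror of $W_i$. By Lemma 2.4(ii) and (2.2), $g$ induces $vu$, where $v\in E\cap E^r$ and $u$ centralizes $r$. So $r^v\ne r$. Now $r^vr=v^{-1}v^r\in E$, and (2.1) gives $r\in E$. Thus $W_i\le E$ and (1) holds.

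So we may assume that $g$ normalizes every $W_i$, as does $\bar L_\alpha$. If the intersection of their normalizers is proper, we apply induction to the corresponding block. We may therefore assume that each $W_i$ is normal in $\bar L$. The $W_i$ are then all the basic factors of $\bar L$.

We claim that $N=W_1\times\dots\times W_s$ is transitive. The fixed points of $N_\alpha$ form a block $F$ that meets each $N$-orbit exactly once. Suppose $|F|>1$, and let $V$ be a basic factor of $\bar L^F$. A mirror of $\bar L$ belonging to a non-trivial orbit of $V$ is not contained in $N$, so it centralizes $N$ by Lemma 2.3(i). Elements of $\bar L_F$ that centralize $N$ are determined by their action on $F$. So these mirrors have order $2$ and generate a copy of $V$, whose non-trivial orbits are the $N$-images of those of $V$. This is a basic factor outside $N$, a contradiction.

Hence $\bar L=N$, acting on $\Lambda=\prod_i\alpha^{W_i}$. Write $\alpha^g=\alpha^{r_1\cdots r_k}$, where the $r_i$ are reflections moving $\alpha$ that come from distinct factors. The group $B=\langle r_1,\dots,r_k\rangle$ is the pointwise stabilizer of a non-empty set, and the image of $g$ lies in $\bar L_\alpha B$. By (2.1), $r_1\cdots r_k\in E$. By (2.1) again, each $r_i\in E$. So $R(\alpha,\alpha^{r_i})$ lies in $A$ and induces $\langle r_i\rangle$ on $\Lambda$, and (2) holds. ∎

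## 3. The induction, and opposite points

The core of the paper is the next proposition, whose proof is completed in §6.

**Proposition 3.1.** *Every rigid binary group of degree greater than $1$ has a basic factor.*

Until the end of §6, let $G$ be a counterexample of least degree. Then $G$ is not basic. By Theorem 1.1, every minimal block of size greater than $1$ is basic, and so $G$ is imprimitive.

A mirror is *minimal* if it has the least order among all mirrors of $G$. A mirror $J$ is *near* $\alpha$ if $\langle J,G_\alpha\rangle\neq G$. We record three observations.

**(A)** *If $\Delta$ is a basic block, then $G$ normalizes neither $\mathcal M(\Delta)$ nor any pencil of $\Delta$.* A pencil generates a non-trivial group with a fixed point. If $G$ normalized $\mathcal M(\Delta)$, then each $J_*$ would fix every conjugate of $\Delta$ pointwise, and $\mathcal M(\Delta)$ would generate a basic factor. It follows that a mirror normalizing $\mathcal M(\Delta)$ or $\mathcal P(\Delta,\alpha)$ is near $\alpha$, for $\alpha\in\Delta$.

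**(B)** *If a mirror $K$ normalizes a minimal mirror $J$, then $J$ normalizes $K$.* This is Lemma 2.1(ii).

**(C)** *If a closed subgroup $A$ moves $\alpha$ and $\langle A,G_\alpha\rangle\ne G$, then $A$ contains a mirror of a basic block through $\alpha$.* This follows from Lemma 2.6. In particular, a minimal mirror near $\alpha$ either fixes $\alpha$ or is a mirror of a basic block through $\alpha$.

Call $\alpha$ and $\gamma$ *opposite* if no member of a pencil at either point fixes the other. By Lemma 2.2, $G_{\alpha\gamma}$ then acts trivially on every basic block through $\alpha$ or $\gamma$.

Let $U_\alpha$ be the smallest closed subgroup containing all members of all pencils at $\alpha$. Then $N_G(U_\alpha)=G_\alpha$. Indeed, a larger normalizer would contain $G_\Delta$ for some basic block $\Delta\ni\alpha$, and $U_\alpha$ would fix $\Delta$ pointwise.

**Lemma 3.2.** *Suppose that $\gamma$ and $\gamma'$ are opposite. Then every basic block is dihedral. Moreover, $R(\gamma,\gamma')=U_\alpha$ for some $\alpha$, and $\gamma'$ is the only point with this property for the given $\gamma$ and $\alpha$.*

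*Proof.* Let $O$ be the set of points opposite $\gamma$. For $\alpha\in O$ put
$$O_\alpha=\{\delta\in\gamma^{U_\alpha}: R(\gamma,\delta)=U_\alpha\}.$$
These sets are pairwise disjoint, since $U_\alpha$ determines $\alpha$.

If $\delta\in O_\alpha$, then $G_{\gamma\delta}$ normalizes $U_\alpha$ and so fixes $\alpha$. Both $\gamma$ and $\delta$ are opposite $\alpha$, so $\delta$ is opposite $\gamma$. Thus $O_\alpha\subseteq O$.

Next let $g_0\in U_\alpha$. If a member $J$ of a pencil at $\alpha$ is not contained in $\operatorname{cl}(g_0)$, take $j\in J\setminus J_*$. By Lemma 2.1(i), $\operatorname{cl}(g_0j)$ is the smallest closed subgroup containing $\operatorname{cl}(g_0)$ and $J$. Repeating this, we find $w$, depending only on $\operatorname{cl}(g_0)$, such that $g=g_0w$ satisfies $\operatorname{cl}(g)=U_\alpha$.

On each basic block through $\alpha$, the element $g$ fixes only $\alpha$. The group $R(\gamma,\gamma^g)\le U_\alpha$ contains an element of $G_{\gamma\alpha}\,g$, and this element acts on those blocks as $g$ does. By Lemma 2.2, $R(\gamma,\gamma^g)$ contains every pencil at $\alpha$. So $\gamma^g\in O_\alpha$.

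The $|O|$ sets $O_\alpha$ are therefore disjoint non-empty subsets of $O$. Hence they are singletons and cover $O$.

If some basic block through $\alpha$ were not dihedral, we could choose $g_0$ to induce an element of order greater than $2$ on it. Then $\gamma^{g_0w}$ and $\gamma^{g_0^{-1}w}$ would be distinct points of $O_\alpha$. ∎

**Lemma 3.3.** *If every basic block is dihedral, then every minimal mirror is near every point.*

*Proof.* Suppose that a minimal mirror $J$ is not near $\gamma$, and let $j\in J\setminus J_*$. Suppose the unique member $K$ of a pencil at $\gamma$ fixes $\gamma^j$. Then $K$ normalizes $R(\gamma,\gamma^j)=J$, so $J$ normalizes $K$ and is near $\gamma$, a contradiction. The same argument applies at $\gamma^j$. So $\gamma$ and $\gamma^j$ are opposite.

By Lemma 3.2, $J=U_\alpha$ for some $\alpha$, and $\gamma^j$ does not depend on $j$. Hence $J_*$ fixes $\gamma$. By (C), $J_*$ also fixes every point that $J$ is near. So $J_*=1$.

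Thus for every $\alpha$ we have $U_\alpha=\langle j_\alpha\rangle$, where $j_\alpha$ is an involution with $C_G(j_\alpha)=G_\alpha$. Two points are opposite exactly when their involutions do not commute. By Lemma 3.2, $R(\beta,\beta')$ has the form $\langle j_\epsilon\rangle$ whenever $\beta$ and $\beta'$ are opposite.

We claim that "equal or opposite" is an equivalence relation. Suppose that $\beta$ is opposite both $\alpha$ and $\delta$, while $\alpha$ and $\delta$ are distinct and not opposite. Put $z=j_\alpha j_\delta\in G_\alpha$. By Lemma 2.1(i), $z$ moves $\beta$.

If $j_\beta^z$ commuted with $j_\beta$, then both would lie in $G_\beta$, and Lemma 2.1(iii) with $A=G_\alpha$ would show that $z$ fixes $\beta$. So $\beta$ and $\beta^z$ are opposite. Hence $R(\beta,\beta^z)=\langle j_\epsilon\rangle\le G_\alpha$ for some $\epsilon$, and $zj_\epsilon$ fixes $\beta$. Here $\epsilon\ne\alpha$, because $j_\delta$ moves $\beta$. So $j_\delta$ and $j_\epsilon$ both fix a basic block through $\alpha$ pointwise. Lemma 2.1(i) now gives $j_\alpha\in\operatorname{cl}(j_\alpha j_\delta j_\epsilon)\le G_\beta$, a contradiction. This proves the claim.

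The class of $\gamma$ is a block stabilized by $\langle J,G_\gamma\rangle=G$. So any two distinct points are opposite, and $j_\alpha$ fixes only $\alpha$. If $1\neq h\in G_\alpha$ moves $\beta$, then $\operatorname{cl}(h)\ge R(\beta,\beta^h)=\langle j_\alpha\rangle$, so $h$ fixes only $\alpha$. Hence $G_\alpha$ acts faithfully on a dihedral block and has order $2$. So $G$ is a Frobenius group with complement of order $2$, and is basic of dihedral type. This is a contradiction. ∎

## 4. Minimal mirrors that normalize part of a block

In this section we prove the following.

**Proposition 4.1.** *Let $\Delta$ and $\Delta_0$ be basic blocks, and suppose that at least two mirrors of $\Delta$ fix $\Delta_0$ pointwise. Then every minimal mirror of $\Delta_0$ is near some point of $\Delta$.*

We begin by applying induction to the normalizer of a mirror.

**Lemma 4.2.** *Let $\Delta$ be symmetric, or planar of odd order. Let $K$ be a mirror of $\Delta$ with axis $\Delta^\circ$, let $\alpha\in\Delta^\circ$, and put $L=N_G(K)$. If $J\le L$ is a minimal mirror, then one of the following holds.*

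1. *$J\in\mathcal M(\Delta)$.*
2. *$J$ normalizes every member of $\mathcal P(\Delta,\alpha)$.*
3. *$L$ has a dihedral block $\Gamma\supsetneq\Delta^\circ$ on the orbit $\alpha^L$, and some $g\in J$ induces a reflection of $\Gamma$ that does not stabilize $\Delta^\circ$.*

*Proof.* Put $\Lambda=\alpha^L$. As $K$ fixes $\Lambda$ pointwise, $|\Lambda|<|\Omega|$. Also $\Lambda\cap\Delta=\Delta^\circ$ is a basic block of $L^\Lambda$.

*The group $L^\Lambda$ is binary.* Let $I,I'$ be tuples from $\Lambda$ that are $2$-subtuple complete under $L$. We may assume that both begin with $\alpha$, so that $I^x=I'$ for some $x\in G_\alpha$. Then $K$ and $K^x$ are $G_\alpha$-conjugate mirrors of $\Delta$ that fix every entry of $I'$. By Lemma 2.2 they are conjugate in the pointwise stabilizer of $I'$. So we can take $x\in L$.

*The group $L^\Lambda$ is rigid.* Let $\mathcal C$ be the set of members of $\mathcal P(\Delta,\alpha)$ that commute with $K$, including $K$ itself. Their only common fixed point in $\Delta$ is $\alpha$. By Lemma 2.2, a point of $\Omega$ fixed by $\mathcal C$ is fixed by all of $\mathcal P(\Delta,\alpha)$. As $L_\alpha$ contains $\mathcal C$ and $G_{(\Delta)}$, a point fixed by $L_\alpha$ is fixed by $G_\alpha$.

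If $J$ fixes $\alpha$, then (1) or (2) holds by Lemma 2.3(i). Otherwise, Lemma 2.6 gives a basic block $\Delta'\ni\alpha$ of $L^\Lambda$ and a point $\beta\in\Delta'\setminus\{\alpha\}$ with $R:=R(\alpha,\beta)\le J$. Apply Lemma 2.5 in $L^\Lambda$ to $\Delta'$ and $\Delta^\circ$.

Suppose that these blocks commute. Then the pencil of $\Delta^\circ$ at $\alpha$ in $L^\Lambda$ fixes $\Delta'$ pointwise, so $\mathcal C$ fixes $\beta$. Hence every member of $\mathcal P(\Delta,\alpha)$ fixes $\beta$, and so normalizes $R$. No member is contained in $R$, because $J$ is minimal and moves $\alpha$. By Lemma 2.1(ii), $R$ normalizes every member. By (A) and (C), $R$ contains a mirror. So $R=J$ and (2) holds.

Suppose instead that both blocks lie in a basic block $\Gamma$ of $L^\Lambda$. If $\beta\in\Delta^\circ$, then $R$ is a mirror of $\Delta$ and (1) holds. Otherwise $\Gamma\supsetneq\Delta^\circ$, so $\Gamma$ is dihedral. The group $R$ fixes the fixed point of the reflection of $\Gamma$ interchanging $\alpha$ and $\beta$. So $R$ induces that reflection, and (3) holds. ∎

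**Lemma 4.3.** *Let $\Delta$ be a symmetric block.*

*(i) A minimal mirror that normalizes two non-commuting mirrors of $\Delta$ either is a mirror of $\Delta$ or normalizes every mirror of $\Delta$.*

*(ii) Let $\Delta'$ be a symmetric block whose mirrors are minimal. If the mirrors of all transpositions of some $4$-subset of $\Delta'$ belong to $\mathcal M(\Delta)$, then $\mathcal M(\Delta')\subseteq\mathcal M(\Delta)$.*

*Proof.* (i) Let $J\notin\mathcal M(\Delta)$ normalize $J_{12}$ and $J_{13}$. Apply Lemma 4.2 with $K=J_{12}$ and $\alpha\notin\{1,2,3\}$. There are at least two choices of $\alpha$, so it suffices to exclude outcome (3).

In that outcome $\Delta^\circ$ is dihedral. So we may write $\Delta=\{0,1,2,3,4\}$ and $\Delta^\circ=\{0,3,4\}$. As $g$ normalizes $J_{13}$, this mirror fixes $0^g$ and $4^g$.

Let $y\in G_\Delta$ induce $(0\,3\,4)$. It lies in $L$ and acts on $\Gamma$ as a translation of order $3$, so it permutes $0^g,3^g,4^g$ cyclically. Hence $3^g$ is fixed by $J_{13}^{\,y}=J_{14}$ and by $J_{13}^{\,y^{-1}}=J_{10}$. It is therefore fixed by $J_{04}$. But the only fixed point of $J_{04}$ in $\Gamma$ is $3$. So $g$ fixes $3$ and stabilizes $\Delta^\circ$, a contradiction.

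(ii) Let $S\subseteq\Delta'$ be maximal subject to having $|S|\ge4$ and all its transposition mirrors in $\mathcal M(\Delta)$. Suppose $k\in\Delta'\setminus S$. For $x\in S$, the mirror of $(x\,k)$ normalizes those of the transpositions of $S\setminus\{x\}$, but not all those of $S$. By (i) it lies in $\mathcal M(\Delta)$. This contradicts the maximality of $S$. ∎

*Proof of Proposition 4.1.* Let $J$ be a minimal mirror of $\Delta_0$, and let $\mathcal T$ be the trace of $G_{(\Delta_0)}$ on $\Delta$. By (B), $J$ normalizes every member of $\mathcal T$. If $\mathcal T$ contains a pencil, the result follows from (A). If $\Delta$ is symmetric, it follows from Lemma 4.3(i) and (A). By Lemma 2.2, we may therefore assume that $\Delta$ is planar of order $q$ and that $\mathcal T$ is a parallel class.

*Case 1: $q$ is odd.* Apply Lemma 4.2 with $K\in\mathcal T$. Outcomes (1) and (2) give the result, so assume (3). A mirror $K'$ of $\Delta$ perpendicular to $K$ lies in $L$ and induces a reflection of $\Gamma$. Choose $y\in L_\Gamma$ conjugating this reflection to the one induced by $g$.

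We have $K'=R(\delta,\delta')$ for two points of $\Delta^\circ$, and $g$ interchanges $\delta^y$ and $\delta'^{\,y}$. So $K'^{\,y}\le J$, and hence $K'^{\,y}=J$. Thus $K'$ is a mirror of $\Delta_0^{y^{-1}}$, while $K$ fixes that block pointwise. This contradicts Lemma 2.3(ii).

*Case 2: $q$ is even.* For a direction $d$, let $\mathcal T_d$ be the corresponding parallel class of mirrors. Let $A_d$ be the smallest closed subgroup containing them, and write $\mathcal T=\mathcal T_c$. Then $A_c\le G_{(\Delta_0)}$. The groups $A_d$ are conjugate under $G_\Delta$, so the trace of $A_d$ on $\Delta$ is exactly $\mathcal T_d$.

Choose a direction $e$ such that reflections with directions $c$ and $e$ generate a point stabilizer of $G^\Delta$. Let $f$ be the image of $c$ under reflection in direction $e$. All of $\mathcal M(\Delta)$ is obtained from $\mathcal T_e\cup\mathcal T_f$ by repeated conjugation.

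Let $t\in A_c$ induce a non-trivial translation of $\Delta$, and let $y\in K\setminus K_*$ with $K\in\mathcal T_f$. Then $[y,t]=y^{-1}y^t\in A_f$. By Lemma 1.4(iii),
$$t=vu,\qquad v\in A:=A_c\cap A_c^{\,y},\qquad u\in A_c\cap A_f .$$
The group $A_c^{\,y}$ does not depend on the choice of $K$ and $y$. So Lemma 2.1(ii) shows that $v$ normalizes every member of $\mathcal T_f$. In the same way, $u$ normalizes every member of $\mathcal T_e$.

Hence $v$ permutes $\mathcal T_e$ as $t$ does, that is, without fixed points. Consequently $v$ normalizes $\mathcal M(\Delta)$ but normalizes no pencil of $\Delta$. Note also that $A$ contains no mirror of $\Delta$.

Apply Lemma 2.6 to $v$, $A$ and a point $\alpha\in\Delta$, with $L$ the normalizer of $\mathcal M(\Delta)$. This is a proper overgroup of $G_\alpha$, by (A). In outcome (2), each $R(\alpha,\beta_i)$ is a mirror of a basic block other than $\Delta$, and that block commutes with $\Delta$ by Lemma 2.5. Then $v$ would normalize $\mathcal P(\Delta,\alpha)$, which is false.

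So outcome (1) holds, and all mirrors of some basic block through $\alpha$ lie in $A\le G_{(\Delta_0)}$. By (B), $J$ normalizes them. So $J$ is near $\alpha$, by (A). ∎

## 5. Two blocks through a point

The aim of this section is the following.

**Proposition 5.1.** *If $\Delta_1$ and $\Delta_2$ are basic blocks through $\alpha$, and $\Delta_1$ has a minimal mirror, then $\langle G_{\Delta_1},G_{\Delta_2}\rangle\ne G$.*

For any point $\beta$, write $\Delta_i(\beta)$ for the conjugate of $\Delta_i$ containing $\beta$. Write $\mathcal M_i(\beta)$ for its set of mirrors and $\mathcal P_i(\beta)$ for its pencil at $\beta$. We need two lemmas.

**Lemma 5.2.** *If $\Delta_1$ has a minimal mirror and $\mathcal P_1(\alpha)\ne\mathcal P_2(\alpha)$, then $G_{\Delta_1}$ normalizes $\mathcal P_2(\alpha)$ and $G_{\Delta_2}$ normalizes $\mathcal P_1(\alpha)$.*

*Proof.* By Lemma 2.3, each of the two pencils fixes the other block pointwise. By (B), the minimal mirrors of $\Delta_1$ normalize every member of $\mathcal P_2(\alpha)$. Together with $G_\alpha$ they generate $G_{\Delta_1}$, and the first assertion follows.

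For the second, it suffices to show that $G_\beta$ normalizes $\mathcal P_1(\alpha)$ for each $\beta\in\Delta_2$. Put $Z=G_{(\Delta_2)}$, a closed normal subgroup of $G_\beta$.

Suppose that some member of $\mathcal P_1(\alpha)$ is a mirror of a basic block $\Delta'\ni\beta$. The trace of $Z$ on $\Delta'$ is then non-empty and $G_\beta$-invariant, so it is $\mathcal P(\Delta',\beta)$. This pencil therefore fixes $\alpha$. Applying Lemma 2.3(ii) twice gives $\mathcal P_1(\alpha)=\mathcal P(\Delta',\beta)$, and we are done.

Suppose there is no such member. The pencil $\mathcal P_1(\beta)$ lies in $Z$ and is disjoint from $\mathcal P_1(\alpha)$, so it fixes $\Delta_1$ pointwise. Let $J$ be a minimal mirror of $\Delta_1$ that moves $\alpha$. By (B), $J$ normalizes $\mathcal P_1(\beta)$, so it is near $\beta$.

Hence $J$ is a mirror of a basic block through $\beta$. This follows from (C) if $J$ moves $\beta$, and from Lemma 2.3(i) applied to $\Delta_2$ if not. Every member of $\mathcal P_1(\alpha)$ fixes that block pointwise, and so normalizes $J$. But a reflection moving $\alpha$ is not centralized by the stabilizer of $\alpha$. This is a contradiction. ∎

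**Lemma 5.3.** *Let $\Delta$ and $\Delta'$ be planar blocks of the same order.*

*(i) If a trace on $\Delta$ has at least two members and is contained in a pencil of $\Delta'$, then it is a pencil of $\Delta$ and equals that pencil of $\Delta'$.*

*(ii) Suppose that $\mathcal M(\Delta)\ne\mathcal M(\Delta')$ and that $\mathcal P(\Delta,\alpha)=\mathcal P(\Delta',\alpha')$. Let $\delta\in\Delta\setminus\{\alpha\}$ and $\delta'\in\Delta'\setminus\{\alpha'\}$ be fixed by different members of this pencil. If $\mathcal P(\Delta',\delta')$ is a pencil at a point $\epsilon$, then no member of $\mathcal P(\Delta,\delta)$ fixes $\epsilon$.*

*Proof.* (i) By Lemma 2.2 we need only exclude a parallel class. For $q$ even, its members commute, whereas distinct members of a pencil do not. For $q$ odd, it consists of $q$ pairwise non-commuting mirrors, whereas a pencil contains at most $(q+1)/2$ of these.

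(ii) Let $K'$ be the member of the common pencil that fixes $\delta'$. It is a mirror of $\Delta$ and lies in $\mathcal P(\Delta',\delta')$. By Lemma 2.3(ii), the trace of $G_\epsilon$ on $\Delta$ is contained in $\mathcal P(\Delta',\delta')$. If the trace included a mirror fixing $\delta$, it would have at least two members. By (i), $\mathcal P(\Delta',\delta')$ would be a second pencil common to $\Delta$ and $\Delta'$. This forces $\mathcal M(\Delta)=\mathcal M(\Delta')$, a contradiction. ∎

*Proof of Proposition 5.1.* Suppose that $G=\langle G_{\Delta_1},G_{\Delta_2}\rangle$. By (A),
$$G_{\Delta_1}\text{ does not normalize }\mathcal M_2(\alpha),\qquad G_{\Delta_2}\text{ does not normalize }\mathcal M_1(\alpha).\tag{5.1}$$

*Case 1: $\mathcal P_1(\alpha)=\mathcal P_2(\alpha)$.* By Lemma 2.2, $G_{(\Delta_1)}=G_{(\Delta_2)}$. This subgroup is normal in $G$, and so is trivial. Thus $G_\alpha$ acts faithfully on both blocks, and they have the same type and size. By Lemma 2.3, every basic block through $\alpha$ has the same pencil at $\alpha$.

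If the blocks are dihedral, then $|G_\alpha|=2$ and $G$ is basic. If they are symmetric, Lemma 4.3(ii) gives $\mathcal M_1(\alpha)=\mathcal M_2(\alpha)$, contrary to (5.1). If they are planar, the points $\delta,\delta'$ of Lemma 5.3(ii) are opposite, contrary to Lemma 3.2.

*Case 2: $\mathcal P_1(\alpha)\ne\mathcal P_2(\alpha)$.* By Lemma 5.2, $\mathcal P_1(\cdot)$ is constant on each conjugate of $\Delta_2$, and $\mathcal P_2(\cdot)$ is constant on each conjugate of $\Delta_1$.

These are the only pencils at $\alpha$. For suppose that a basic block $\Delta_3$ has a third. By Lemma 5.2, $G_{\Delta_1}$ normalizes it, and $\langle G_{\Delta_2},G_{\Delta_3}\rangle$ normalizes $\mathcal P_1(\alpha)$. The latter group is therefore proper, and Lemma 2.5 shows that $\Delta_2$ and $\Delta_3$ commute. So $G$ normalizes the third pencil, contrary to (A).

Neither block is symmetric. If $\Delta_2$ were, then by (B) and Lemma 4.3(i) the minimal mirrors of $\Delta_1$ would normalize $\mathcal M_2(\alpha)$. If $\Delta_1$ were, then Lemma 4.3(ii) would give $\mathcal M_1(\beta)=\mathcal M_1(\alpha)$ for all $\beta\in\Delta_2$. Both conclusions contradict (5.1).

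Suppose that both blocks are dihedral. Then so is every basic block, and Lemma 3.3 applies. Let $J\in\mathcal M_1(\alpha)$ and $\beta\in\Delta_2$, and write $\mathcal P_i(\beta)=\{K_i\}$. We show that $J$ normalizes $K_2$, which contradicts (5.1). This is clear if $J=K_1$. Otherwise neither of $J$ and $K_1$ normalizes the other. So $J$ moves $\beta$, and by (C) it is a mirror of a basic block through $\beta$. By Lemma 2.3(i), $K_1$ is a mirror of this block, and so $K_2$ is not. Hence $K_2$ normalizes $J$, and (B) applies.

So one block is planar and the other is planar or dihedral. The rest of the argument does not use minimality, so we may assume that $\Delta_2$ is planar. By (5.1) there is $\beta\in\Delta_1$ with $\mathcal M_2(\beta)\ne\mathcal M_2(\alpha)$.

The planes $\Delta_2(\alpha)$ and $\Delta_2(\beta)$ have the common pencil $\mathcal P_2(\alpha)$. Choose $\delta\in\Delta_2(\alpha)$ and $\delta'\in\Delta_2(\beta)$ as in Lemma 5.3(ii). Then no member of $\mathcal P_2(\delta)$ fixes $\delta'$, and no member of $\mathcal P_2(\delta')$ fixes a point of $\Delta_1(\delta)$. Also
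$$\mathcal P_1(\delta)=\mathcal P_1(\alpha),\qquad\mathcal P_1(\delta')=\mathcal P_1(\beta).$$

If $\Delta_1$ is dihedral, these last two pencils consist of two mirrors, neither of which normalizes the other. So $\delta$ and $\delta'$ are opposite.

If $\Delta_1$ is planar, then $\mathcal M_1(\delta)\ne\mathcal M_1(\alpha)$, by (5.1) and the primitivity of $G^{\Delta_2}$. Choose $\epsilon\in\Delta_1(\delta)\setminus\{\delta\}$ so that $\epsilon$ and $\beta$ are fixed by different members of $\mathcal P_1(\alpha)$. By Lemma 5.3(ii), no member of $\mathcal P_1(\epsilon)$ fixes $\delta'$, and no member of $\mathcal P_1(\delta')$ fixes $\epsilon$. As $\mathcal P_2(\epsilon)=\mathcal P_2(\delta)$, the points $\epsilon$ and $\delta'$ are opposite.

In both cases we contradict Lemma 3.2. ∎

## 6. Construction of a basic factor

Among the basic blocks having a minimal mirror, choose $\Delta$ with $|\mathcal M(\Delta)|$ as large as possible. Write $\Delta(\gamma)$ for its conjugate containing $\gamma$, and $\mathcal M(\gamma)$ and $\mathcal P(\gamma)$ for the mirrors of $\Delta(\gamma)$ and its pencil at $\gamma$. We shall show that $\mathcal M(\Delta)$ generates a basic factor.

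By Proposition 5.1 and Lemma 2.5, every basic block through $\gamma$ lies in $\Delta(\gamma)$ or commutes with it. Its stabilizer therefore normalizes $\mathcal M(\gamma)$. By (A), these stabilizers generate a proper subgroup. Using Lemma 2.5 and (C), we obtain the following.

* Distinct maximal basic blocks through a point commute.
* $\mathcal M(\beta)=\mathcal M(\gamma)$ whenever $\beta$ and $\gamma$ lie in a basic block.
* A minimal mirror is near $\gamma$ if and only if it normalizes $\mathcal M(\gamma)$.

**Lemma 6.1.** *Suppose that all minimal members of $\mathcal M(\gamma)$ are near $\epsilon$. Then either every member of $\mathcal M(\gamma)$ fixes $\epsilon$, or $\mathcal M(\gamma)=\mathcal M(\Delta')$ for a maximal basic block $\Delta'\ni\epsilon$.*

*Proof.* The minimal members generate a group transitive on $\Delta(\gamma)$. If they all fix $\epsilon$, then so does every member, by Lemma 2.2. Otherwise, by (C), some minimal member $J$ is a mirror of a maximal basic block $\Delta'\ni\epsilon$. By the choice of $\Delta$, it suffices to prove that $\mathcal M(\gamma)\subseteq\mathcal M(\Delta')$.

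Suppose that a minimal member $J'$ is not in $\mathcal M(\Delta')$. It fixes $\epsilon$, or it is a mirror of a block through $\epsilon$ that commutes with $\Delta'$. In either case it fixes a point of a conjugate of $\Delta'$ having the same mirrors as $\Delta'$. So it fixes that block pointwise. Applying Lemma 2.3(ii) to a fixed point of $J$ in that block gives a contradiction. So all minimal members lie in $\mathcal M(\Delta')$.

We are done unless $\Delta$ is planar of odd order and only one class of its mirrors is minimal. In that case let $\beta,\beta'$ be distinct points on the axis of $J$ in $\Delta(\gamma)$, and let $J'\neq J$ be a minimal member of $\mathcal P(\beta)$. The traces of $G_\beta$ and $G_{\beta'}$ on $\Delta'$ are conjugate under the group generated by the minimal members. Both contain $J$, but only the first contains $J'$. So the first is neither $\mathcal M(\Delta')$ nor a parallel class.

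By Lemma 2.2, $J$ and $J'$ have a common fixed point $\epsilon'\in\Delta'$. By Lemma 2.2 again, all of $\mathcal P(\beta)$ fixes $\epsilon'$. So $\mathcal P(\beta)\subseteq\mathcal M(\Delta')$, by Lemma 2.3(ii). Conjugating by minimal members gives $\mathcal M(\gamma)\subseteq\mathcal M(\Delta')$. ∎

**Lemma 6.2.** *Every minimal member of $\mathcal M(\Delta)$ is near every point.*

*Proof.* Let $\mathcal S$ be the set of pairs $(\gamma,\alpha)$ such that some minimal member of $\mathcal M(\gamma)$ does not normalize $\mathcal M(\alpha)$. We must show that $\mathcal S$ is empty.

Suppose $(\gamma,\alpha)\notin\mathcal S$. By Lemmas 6.1 and 2.3, either $\mathcal M(\gamma)=\mathcal M(\alpha)$, or every member of $\mathcal M(\gamma)$ normalizes every member of $\mathcal M(\alpha)$. By (B), $(\alpha,\gamma)\notin\mathcal S$. So $\mathcal S$ is symmetric. It is also preserved by moving either entry within a basic block.

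Suppose that $\mathcal S\neq\emptyset$. By Lemma 3.3, some basic block is not dihedral. So by Lemma 3.2 there are no opposite points. Choose $(\gamma,\alpha)\in\mathcal S$ with $|G_{\gamma\alpha}|$ least. By symmetry, we may assume that a mirror $K$ of some basic block $\Delta'\ni\alpha$ fixes both $\alpha$ and $\gamma$. Let $\mathcal T$ be the trace of $G_\gamma$ on $\Delta'$.

By the choice of the pair, $\alpha$ lies in a longest orbit of $G_\gamma^{\Delta'}$. In particular $|\mathcal T|\ge2$. If $\mathcal T$ fixed $\Delta(\gamma)$ pointwise, then by Proposition 4.1 each minimal member of $\mathcal M(\gamma)$ would be near some $\beta\in\Delta'$. It would then normalize $\mathcal M(\beta)=\mathcal M(\alpha)$, contrary to $(\gamma,\alpha)\in\mathcal S$. So Lemma 2.3 gives $\mathcal T\subseteq\mathcal P(\gamma)$.

In particular $K$ is a mirror of $\Delta(\gamma)$, and we can repeat the argument with $\alpha$ and $\gamma$ interchanged. The trace $\mathcal T'$ of $G_\alpha$ on $\Delta(\gamma)$ therefore satisfies $|\mathcal T'|\ge2$ and $\mathcal T'\subseteq\mathcal P(\alpha)$. Thus $K\in\mathcal P(\alpha)$, and we may take $\Delta'=\Delta(\alpha)$. Since $|\mathcal P(\gamma)|\geq2$, the block $\Delta$ is not dihedral.

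Suppose $\Delta$ is planar. By Lemma 5.3(i), $\mathcal T=\mathcal P(\gamma)$ and $\mathcal T'=\mathcal P(\alpha)$ are pencils of both planes. They are distinct, because $\alpha$ lies in a longest orbit of $G_\gamma^{\Delta(\alpha)}$. Hence $\mathcal M(\gamma)=\mathcal M(\alpha)$, a contradiction.

Suppose $\Delta$ is symmetric. Then $\mathcal T$ corresponds to the transpositions of a subset of $\Delta(\alpha)$ containing $\alpha$. Similarly, $\mathcal T'$ corresponds to those of a subset $S\subseteq\Delta(\gamma)$ with $|S|\ge3$. Choose $K'\in\mathcal T$ that moves $\alpha$ and does not commute with $K$. It is a mirror of $\Delta(\gamma)$ outside $\mathcal T'$, so it interchanges a point of $S$ with a point $k\notin S$. The mirrors of all transpositions of $S\cup\{k\}$ therefore lie in $\mathcal M(\alpha)$. Lemma 4.3(ii) gives $\mathcal M(\gamma)=\mathcal M(\alpha)$, again a contradiction. ∎

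*Proof of Proposition 3.1.* Let $W$ be the group generated by $\mathcal M(\Delta)$. By Lemmas 6.1 and 6.2, each point is either fixed by $W$ or lies in a basic block whose set of mirrors is $\mathcal M(\Delta)$. These blocks are the non-trivial orbits of $W$. For $J\in\mathcal M(\Delta)$, the group $J_*$ fixes all of them pointwise, so $|J|=2$. Thus $W$ is a basic factor, contrary to the choice of $G$. ∎

## 7. Proofs of the main results

*Proof of Theorem 1.2.* If $G$ is binary, then Proposition 3.1 and Lemma 2.4 give a subgroup $W$ that satisfies (a) and (b) and whose distinct conjugates commute. So let $W$ be any subgroup with these properties. Let $W_1,\dots,W_k$ be its conjugates, $N$ their product, and $\Sigma$ the set of $N$-orbits. It remains to show that $G$ is binary on $\Omega$ if and only if it is binary on $\Sigma$, and to identify the kernel.

As $Z(W)=1$, we have $N=W_1\times\dots\times W_k$. Let $D_i$ be the conjugacy class of stabilizers in $W_i$ of the points that it moves. By (a), $W_i$ acts on $D_i$ by conjugation as a basic group. Put $\pi_i(\alpha)=(W_i)_\alpha$. These subgroups are self-normalizing in $W_i$, so $N_\alpha=\prod_i\pi_i(\alpha)$. Hence the maps $\pi_i$ identify $\alpha^N$ with the product of those $D_i$ for which $W_i$ moves $\alpha$. By (b), we have the following.

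$(**)$ If $g\in G$ stabilizes an $N$-orbit on which $W_i$ acts non-trivially, then $g$ normalizes $W_i$ and acts on $D_i$ as an element of $W_i$.

It follows at once that $N$ is the kernel of the action on $\Sigma$.

Suppose that $G$ is binary on $\Omega$. Choose $U_i\in D_i$, and let $F$ be the set of fixed points of $\prod_iU_i$. This set meets each $N$-orbit exactly once. Every $G$-conjugate of $\prod_iU_i$ is an $N$-conjugate, so $G=NG_F$. Hence $2$-subtuple complete tuples in $\Sigma$ lift to $2$-subtuple complete tuples in $F$. The lifts lie in one $G$-orbit, and so do the original tuples.

Conversely, suppose that $G$ is binary on $\Sigma$, and let $I,I'\in\Omega^n$ be $2$-subtuple complete. We may assume that $I_a$ and $I'_a$ lie in the same $N$-orbit for every $a$. Fix $i$, and consider the indices $a$ for which $W_i$ moves $I_a$. By $(**)$, the tuples $(\pi_i(I_a))_a$ and $(\pi_i(I'_a))_a$ are $2$-subtuple complete under $W_i$. Basic groups are binary, so some $w_i\in W_i$ maps the first to the second. Then $w_1\cdots w_k$ maps $I$ to $I'$. ∎

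*Proof of Corollary 1.3.* Let $W$ and $N$ be as in Theorem 1.2.

(1) The group $N$ contains the socle of $G$, so $N=W\cong\mathrm{Sym}(m)$ with $m\ge5$. As $G$ permutes the $W$-orbits, which are isomorphic $W$-sets, it preserves the class of transpositions. It therefore induces only inner automorphisms of $W$. So $G=W=\mathrm{Sym}(\Omega)$. The simple alternating groups of Lie type have degree $5$, $6$ or $8$.

(2) Here $N$ is transitive, so its normal subgroup $W$ moves every point. By (b), $W$ is normal in $NG_\alpha=G$. So $W=N$ is transitive, and $G=W$ by (b). A quasiprimitive basic group is primitive.

(3) Let $M$ be a minimal normal subgroup and let $\Lambda$ be one of its orbits. Apply Theorem 1.2 to the rigid binary group $G^\Lambda$, obtaining a normal subgroup $N_0$ that is a direct product of basic groups. As $N_0$ is not semiregular, the transitive normal subgroup $M^\Lambda$ does not centralize it. So $M^\Lambda\cap N_0\ne1$. Hence $M$ has a cyclic or alternating composition factor, and the claim follows.

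(4) The group $G/N$ is faithful and binary on the $N$-orbits, and again satisfies the hypothesis. The result follows by induction on the degree. ∎
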